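# A short proof of the classification of maximal clones containing all permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heindorf and Pinsker classified the maximal clones on an infinite set of regular cardinality that contain all permutations but not all unary maps. We give a short, self-contained proof. Its main step uses interpolation at three points to replace the analysis of operations of arbitrary arity by three equations for one binary operation. This step does not need regularity, and in a separate final section we use it to settle the case of singular cardinality.

## 1. Introduction

Let $X$ be a set of infinite cardinality $\kappa$, and let $\mathcal O$ be the set of finitary operations on $X$. A *clone* is a subset of $\mathcal O$ that contains the projections and is closed under composition. It is *maximal* if it is maximal among proper clones. For $N\subseteq X^X$, the clone $\operatorname{Pol}N$ consists of the operations $f$ that *preserve* $N$, meaning that $f(g_1,\dots,g_n)\in N$ whenever $g_1,\dots,g_n\in N$.

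A set is *large* if it has cardinality $\kappa$, and *small* if its cardinality is smaller. The *codimension* of $Y\subseteq X$ is $|X\setminus Y|$. We call $Y$ *co-large* or *co-small* according as $X\setminus Y$ is large or small. A *fibre* of a map $g$ is a nonempty preimage of a point, and $L(g)$ is the set of values of $g$ whose fibres are large. Define the following subsets of $X^X$:

$$
\begin{aligned}
A&=\{g: L(g)\text{ is small}\},\\
B&=\{g: L(g)=\emptyset\},\\
E&=\{g: g[X]\text{ is co-small}\},\\
F&=E\cup\{\text{constant maps}\},\\
G_\lambda&=\{g: \operatorname{codim}g[Y]\ge\lambda\text{ whenever }\operatorname{codim}Y=\lambda\}.
\end{aligned}
$$

**Theorem 1 (Heindorf, Pinsker).** *Let $\kappa$ be regular. The maximal clones on $X$ that contain all permutations but not all unary maps are exactly the clones $\operatorname{Pol}N$, where $N$ is $A$, $B$, $E$, $F$, or $G_\lambda$ for a cardinal $1\le\lambda\le\kappa$.*

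### Previous work

Heindorf [4] proved Theorem 1 for countable $X$, and Pinsker [6] proved it for all regular $\kappa$; see also the survey [3]. I know of no other proof.

The hardest part is a completeness criterion, Proposition 6 below. Heindorf quotes it from Gavrilov [2, Lemma 31]. Pinsker proves it for regular $\kappa$ through a chain of eight lemmas devoted to operations that are not "almost unary" [6, §2.2 of the arXiv version]. He also quotes the maximality of $\operatorname{Pol}A$ and $\operatorname{Pol}F$ from Rosenberg [8], and leaves the singular case open. The classification of maximal submonoids in [6], reproved in [1], is a separate result that we neither use nor treat.

### What is new

We prove Theorem 1 in full, using only elementary set theory. There are three main simplifications.

1. The completeness criterion gets a short proof. We form a clone of operations that can be interpolated at any three points, and obtain from it a binary operation satisfying three explicit equations. Almost unary operations are not needed.
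2. One thinning argument treats both $A$ and $B$, with no induction on arity and no decomposition into hyperplanes.
3. One lemma about ranges treats $E$, $F$ and all the $G_\lambda$.

The proof is complete at the end of Section 4. Section 5 extends it to singular cardinals, where an additional clone appears. Let $H_\nu$ be the set of $g\in X^X$ such that, for some cardinal $\mu<\kappa$, fewer than $\nu$ fibres of $g$ have size greater than $\mu$.

**Theorem 2.** *For singular $\kappa$, Theorem 1 holds with $A$ and $B$ replaced by the three monoids $H_1$, $H_{\operatorname{cf}\kappa}$ and $H_\kappa$.*

To my knowledge, Theorem 2 is new.

### Borrowed ideas

The overall division into cases, the use of generous maps and of products $g\alpha g$, and the auxiliary operations for $B$, $E$ and $G_\lambda$ in Section 4 come from [4, 6]. Property (Ext) below is the unary co-large approximation property of [7]. The interpolation clone is a form of the ultralocal closure studied by Kearnes and Szendrei [5]. No result of these papers is assumed.

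## 2. Preliminaries

A *moiety* is a subset of $X$ that is large and co-large. A map is *generous* if all its fibres are large. Since $\kappa\cdot\kappa=\kappa$, a large set can be mapped generously onto any nonempty set of size at most $\kappa$. If $g$ is generous, so is every composite $fg=f\circ g$. We fix distinct elements $0,1\in X$, and often use the following fact.

**(P)** A bijection between two subsets of $X$ of equal codimension, for instance two co-large sets, extends to a permutation of $X$.

Each $N$ in Theorem 1 is a monoid containing the permutations. For $A$ and $B$ this follows from the inclusion
$$L(gh)\subseteq L(g)\cup g[L(h)],\tag{1}$$
which holds when $\kappa$ is regular. For $E$ and $F$, use $X\setminus gh[X]\subseteq (X\setminus g[X])\cup g[X\setminus h[X]]$. For $G_\lambda$, note that its members send all sets of codimension at least $\lambda$ to such sets.

These monoids are proper: a generous surjection lies in none of $A,B,G_\lambda$, and a two-valued map lies in neither $E$ nor $F$. The unary part of $\operatorname{Pol}N$ is $N$ for any monoid $N$. Thus every listed clone contains all permutations but not all unary maps.

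## 3. The list is complete

In this section, $C$ is a clone containing all permutations, and $M=C\cap X^X$. Only Proposition 3 uses regularity.

### 3.1. Thinning

**Proposition 3.** *If $\kappa$ is regular and $M\subseteq A$, then $C\subseteq\operatorname{Pol}A$ or $C\subseteq\operatorname{Pol}B$.*

*Proof.* Put $(N,\nu)=(B,1)$ if $M\subseteq B$, and $(N,\nu)=(A,\kappa)$ otherwise. Then $M\subseteq N=\{g:|L(g)|<\nu\}$. Suppose that $h=f(g_1,\dots,g_n)\notin N$, where $f\in C$ and all $g_i\in N$.

Call $Y\subseteq X$ *bad* if $|L(h|_Y)|\ge\nu$. Then $X$ is bad, and no member of $M$ agrees with $h$ on a bad set. By regularity, if a bad set is split into fewer than $\kappa$ parts, one part is bad.

**Claim.** *If $Y$ is bad and $g\in N$, then $g$ agrees with a member of $M$ on some bad subset of $Y$.*

Split $Y$ into the sets $Y\cap g^{-1}(v)$ for $v\in L(g)$, and the remainder. Passing to a bad part, we may assume that either $g|_Y$ is constant with value in $L(g)$, or all fibres of $g|_Y$ are small.

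In the second case, list the large fibres of $h|_Y$ as $(Y_\xi)_{\xi<\kappa}$, each occurring $\kappa$ times. Every $g[Y_\xi]$ is large by regularity, so we can recursively choose points $y_\xi\in Y_\xi$ with distinct $g$-values. These points form a bad set. We may therefore assume in this case that $g|_Y$ is injective.

Now fix a moiety $T$ and split $Y$ into four parts, according to whether $x\in T$ and whether $g(x)\in T$. Passing to a bad part makes both $Y$ and $g[Y]$ co-large.

In the injective case, $g|_Y$ extends to a permutation by (P). In the constant case $L(g)\ne\emptyset$, so $N=A$ and some $m\in M$ has a large fibre. By (P), a permutation $\alpha$ maps $Y$ into that fibre. Then $g$ agrees on $Y$ with $\beta m\alpha$ for a suitable permutation $\beta$. This proves the claim.

Applying the claim successively to $g_1,\dots,g_n$ gives a bad set on which each $g_i$ agrees with some $m_i\in M$. On this set $h$ agrees with $f(m_1,\dots,m_n)\in M$, a contradiction. ∎

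### 3.2. Ranges

Let $\mathcal R$ be the family of ranges of the generous members of $M$.

**Lemma 4.**

(a) *Every generous map $X\to X$ whose range belongs to $\mathcal R$ lies in $M$.*

(b) *If $f\in C$ is $n$-ary and all $n$ coordinate projections of $\Gamma\subseteq X^n$ belong to $\mathcal R$, then $f[\Gamma]\in\mathcal R$.*

(c) *If $M\not\subseteq A$, then $\mathcal R$ has a large member.*

*Proof.* (a) Two generous maps with the same range differ by a permutation of the domain.

(b) Let $\gamma$ map $X$ generously onto $\Gamma$. Its components lie in $M$ by (a). Hence $f\gamma$ is a generous member of $M$ with range $f[\Gamma]$.

(c) Take $g\in M\setminus A$, and let $T$ consist of one point from each fibre of $g$. Since $L(g)$ is large, $T$ is a moiety, and some permutation $\alpha$ satisfies $T\subseteq\alpha[L(g)]$. Then $g\alpha$ maps $L(g)$ onto $g[X]$. So $g\alpha g$ is generous and has the large range $g[X]$. ∎

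If $X\in\mathcal R$, we have the following extension property.

**(Ext)** Every map from a co-large subset of $X$ to $X$ extends to a member of $M$.

Indeed, map the complement generously onto $X$ and apply Lemma 4(a).

**Proposition 5.** *If $M\not\subseteq A$, then either $C\subseteq\operatorname{Pol}N$ for some $N\in\{E,F\}\cup\{G_\lambda:1\le\lambda\le\kappa\}$, or $\mathcal R$ contains $X$ and all two-element subsets of $X$.*

*Proof.* Let $\lambda$ be the least codimension of a member of $\mathcal R$. Small sets have codimension $\kappa$, so by Lemma 4(c) this minimum is attained at a large member. By (P), $\mathcal R$ contains every large set of codimension $\lambda$.

Suppose $\lambda>0$. Let $f\in C$, let $g_1,\dots,g_n\in G_\lambda$, and let $Y$ have codimension $\lambda$. Enlarge each $g_i[Y]$ to a large set $Y_i$ of codimension $\lambda$. By Lemma 4(b),
$$f(g_1,\dots,g_n)[Y]\subseteq f[Y_1\times\dots\times Y_n]\in\mathcal R.$$
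The left side therefore has codimension at least $\lambda$. Hence $C\subseteq\operatorname{Pol}G_\lambda$.

Suppose $\lambda=0$, so that $X\in\mathcal R$. If $\mathcal R$ has a co-large member with at least two elements, then it contains all two-element sets, by (Ext) and Lemma 4(b). Otherwise every member of $\mathcal R$ is co-small or a singleton. Put $N=F$ if $\mathcal R$ contains one, and hence every, singleton. Put $N=E$ if it does not.

Let $f\in C$, $g_1,\dots,g_n\in N$, and $\Gamma=(g_1,\dots,g_n)[X]$. Fix $a\in\Gamma$. For each nonconstant $g_i$ and each $v\notin g_i[X]$, add to $\Gamma$ the tuple obtained from $a$ by replacing $a_i$ with $v$. The resulting set $\Gamma'$ has all its projections in $\mathcal R$, so $f[\Gamma']\in\mathcal R$. Thus $f[\Gamma']$ is co-small, or else it is a singleton and $N=F$. The same holds for $f[\Gamma]$, because $\Gamma'\setminus\Gamma$ is small. Hence $f(g_1,\dots,g_n)\in N$. ∎

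### 3.3. Interpolation at three points

The remaining case is Gavrilov's criterion, which we prove for every infinite $\kappa$.

**Proposition 6.** *Suppose that $\mathcal R$ contains $X$ and all two-element subsets of $X$, and that $C\cup X^X$ generates $\mathcal O$. Then $C=\mathcal O$.*

*Proof.* **Step 1. There are a binary $\varphi\in C$ and a moiety $Y$ such that**
$$\varphi(0,y)=y,\qquad \varphi(y,0)=y,\qquad \varphi(1,y)=0\qquad(y\in Y).\tag{2}$$

Let $C^*$ consist of the operations $f$ for which there is a *finite* set $\Phi\subseteq C$ of operations of the same arity with this property: on any set of at most three points of its domain, $f$ agrees with some member of $\Phi$.

Clearly $C\subseteq C^*$. Moreover, $C^*$ is a clone. If $\Phi,\Psi_1,\dots,\Psi_n$ are witnesses for $f,g_1,\dots,g_n$, then
$$\{\varphi(\psi_1,\dots,\psi_n):\varphi\in\Phi,\ \psi_i\in\Psi_i\}$$
is a witness for $f(g_1,\dots,g_n)$. Indeed, interpolate each $g_i$ at the given points, and $f$ at their images under $(g_1,\dots,g_n)$.

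Every unary map $g$ lies in $C^*$. To see this, split $X$ into four large parts. For each part, (Ext) gives a member of $M$ that agrees with $g$ outside that part. Any three points miss one of the parts, so these four maps form a witness.

It follows that $C^*=\mathcal O$. Take a binary operation satisfying the equations in (2) for all $y\notin\{0,1\}$, and let $\Phi$ be a witness for it. For each such $y$, some member of $\Phi$ satisfies the three equations at $y$. Since $\Phi$ is finite, one member works for a large set of $y$. Shrink this set to a moiety $Y$.

**Step 2. Every generous map $X\to X$ lies in $M$.**

We first find a moiety in $\mathcal R$. If both projections of $\varphi^{-1}[Y]$ equal $X$, then $Y=\varphi[\varphi^{-1}[Y]]\in\mathcal R$ by Lemma 4(b).

Otherwise, suppose that the first projection omits a point $c$. (The other case is symmetric, since we use only the first two equations in (2).) Choose $Z\subseteq Y$ with both $Z$ and $Y\setminus Z$ large, and put
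$$\Gamma=(\{c\}\times X)\cup(\{0\}\times Z).$$
The projections of $\Gamma$ are the two-element set $\{0,c\}$ and $X$, so $\varphi[\Gamma]\in\mathcal R$. This set is a moiety, because $\varphi[\Gamma]\cap Y=Z$.

By (Ext), members of $M$ map a moiety onto any prescribed nonempty subset of $X$. So $\mathcal R$ contains all nonempty subsets of $X$, and Lemma 4(a) applies.

**Step 3. Every unary map lies in $M$.**

Let $u:X\to Y$ be a bijection, and split $X$ into large sets $X_0,X_1$. For $i=0,1$, let $\chi_i$ be $0$ on $X_i$ and $1$ on $X_{1-i}$. Let $g_i$ agree with $u$ on $X_i$ and map $X_{1-i}$ generously onto $Y$. These four maps are generous, so they lie in $M$. By (2),
$$u=\varphi\bigl(\varphi(\chi_0,g_0),\ \varphi(\chi_1,g_1)\bigr)\in M.$$
For any $h\in X^X$, the map $hu^{-1}:Y\to X$ extends by (Ext) to some $m\in M$. Then $h=mu\in M$. Hence $X^X\subseteq C$, and so $C=\mathcal O$. ∎

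Now let $\kappa$ be regular, and let $C$ be maximal with $M\ne X^X$. Then $C\cup X^X$ generates $\mathcal O$, so Proposition 6 excludes the second alternative of Proposition 5. By Propositions 3 and 5, $C$ is contained in a listed clone. By maximality, it equals that clone.

## 4. The listed clones are maximal

Let $N$ be a listed monoid, and let $D\supsetneq\operatorname{Pol}N$ be a clone. Some member of $D$ fails to preserve $N$. Since $N\subseteq D$, it follows that $D$ contains a unary map $h\notin N$. We show that an arbitrary $n$-ary operation $f$ lies in $D$.

**The case $N=A$.** Every injective operation $p$ preserves $A$, because
$$L(p(g_1,\dots,g_n))\subseteq p[L(g_1)\times\dots\times L(g_n)].\tag{3}$$
Let $s$ map the large set $L(h)$ bijectively onto $X$ and be constant elsewhere. Then $s\in A$, and $sh\in D$ is a generous surjection. Injecting each fibre of $f$ into the corresponding fibre of $sh$ gives an injective operation $p$ with $f=shp$. So $f\in D$.

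**The cases $N=B$ and $N=E$.** First, $D$ contains a constant map. For $B$, take $hu$, where $u$ injects $X$ into a large fibre of $h$. For $E$, take $sh$, where $s$ is a surjection that is constant on the co-large set $h[X]$. Let $c$ be the value of this constant, and define
$$t(\bar x,y)=\begin{cases}f(\bar x)&\text{if }y=c,\\ y&\text{otherwise.}\end{cases}$$
The map $t(g_1,\dots,g_n,g)$ differs from $g$ only on $g^{-1}(c)$. Changing a map on one of its fibres preserves membership in $B$, and also in $E$. So $t\in\operatorname{Pol}N$, and $f=t(\bar x,c)\in D$.

**The case $N=G_\lambda$.** There is a set $Y$ of codimension $\lambda$ such that $Z=h[Y]$ has codimension less than $\lambda$. Every operation with values in $Y$ preserves $G_\lambda$. Composing with $h$, we see that $D$ contains every operation with values in $Z$.

The set $Z$ is large. Let $t$ map $Z^2$ bijectively onto $X$ and be constant on the rest of $X^2$. If $g_1,g_2\in G_\lambda$ and $W$ has codimension $\lambda$, then $g_1[W]$ omits some $z\in Z$. Hence $t(g_1,g_2)[W]$ contains at most one point of the large set $t[\{z\}\times Z]$. So $t\in\operatorname{Pol}G_\lambda$. Finally, $f=t(f_1,f_2)$ for suitable operations $f_1,f_2$ with values in $Z$, so $f\in D$.

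**The case $N=F$.** The set $h[X]$ is co-large and has at least two elements, so some surjection $s$ maps it onto $\{0,1\}$. Let $e$ be a generous surjection. Then $\chi=she\in D$ maps $X$ generously onto $\{0,1\}$. Define
$$w(x,y_0,y_1)=\begin{cases}y_x&\text{if }x\in\{0,1\},\\ x&\text{otherwise.}\end{cases}$$
This operation preserves $F$: the map $w(g,g_0,g_1)$ lies in $E$ if $g\in E$, and is one of $g,g_0,g_1$ if $g$ is constant. Any unary map $u$ agrees on the moiety $\chi^{-1}(i)$ with some surjection $s_i$, so $u=w(\chi,s_0,s_1)\in D$.

Now take a moiety $Y$ and bijections $u:X\to Y$ and $v:X\setminus Y\to X$. Define $t$ on $Y^n$ by
$$t(u(x_1),\dots,u(x_n))=f(x_1,\dots,x_n).$$
Outside $Y^n$, put $t(\bar x)=v(x_i)$ for the least $i$ with $x_i\notin Y$. Since $u\in D$, it suffices to show that $t$ preserves $F$.

Let $g_1,\dots,g_n\in F$. If all their ranges lie in $Y$, they are all constant, and so is $t(g_1,\dots,g_n)$. Otherwise take the least $i$ with $g_i[X]\not\subseteq Y$. If $g_i$ is constant, then so is $t(g_1,\dots,g_n)$. If $g_i\in E$, then the range of $t(g_1,\dots,g_n)$ contains the co-small set $v[g_i[X]\setminus Y]$.

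This completes the proof of Theorem 1. ∎

## 5. Singular cardinals

This section proves Theorem 2 and is not needed for Theorem 1. Lemma 4, Propositions 5 and 6, and the arguments for $E$, $F$ and $G_\lambda$ did not use regularity. Only the parts concerning $A$ and $B$ need replacing.

Let $\theta=\operatorname{cf}\kappa<\kappa$ and $\nu\in\{1,\theta,\kappa\}$. The letter $\mu$ ranges over cardinals with $\theta\le\mu<\kappa$. For a map $g$ defined on a subset of $X$, let $L_\mu(g)$ be the set of values whose fibres have size greater than $\mu$. Call $g$ *$\nu$-tame* if $|L_\mu(g)|<\nu$ for some $\mu$. Thus $H_\nu$ consists of the $\nu$-tame maps $X\to X$.

Inclusions (1) and (3) hold with $L_\mu$ in place of $L$. In particular, $H_\nu$ is a monoid. It contains all injections and no generous surjection. Taking the supremum of the relevant cardinals $\mu$ gives the following fact.

**(T)** If a map is $\nu$-tame on each of fewer than $\theta$ sets, it is $\nu$-tame on their union.

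The next lemma is due to Pinsker [6] for $\nu=\kappa$, and we follow his argument.

**Lemma 7.** *If $g\in X^X\setminus H_\nu$, then $|L(g\alpha g)|\ge\nu$ for some permutation $\alpha$.*

*Proof.* Let $(\mu_\xi)_{\xi<\theta}$ be cofinal in $\kappa$. Each $L_{\mu_\xi}(g)$ has at least $\nu$ elements. Hence there are $\nu$ disjoint sets $K_j$ of size at most $\theta$, each meeting every $L_{\mu_\xi}(g)$. This is clear for $\nu=1$; otherwise choose the $\nu\cdot\theta=\nu$ required points in a recursion of length $\nu$. Each $g^{-1}[K_j]$ is large.

Inject the sets $K_j$ into distinct fibres of $g$ of size greater than $\theta$. If $\nu=\kappa$, keep only a moiety of the indices. The resulting injection has co-large domain and range, so it extends to a permutation $\alpha$. Then $g\alpha g$ takes distinct constant values on the sets $g^{-1}[K_j]$. ∎

### Maximality of $\operatorname{Pol}H_\nu$

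By Lemma 7, a clone $D\supsetneq\operatorname{Pol}H_\nu$ contains a unary $h$ with $|L(h)|\ge\nu$. For $\nu=\kappa$, the argument for $A$ in Section 4 applies, using (3) for $L_\mu$. For $\nu=1$, the argument for $B$ applies, since changing a member of $H_1$ on a small set leaves it in $H_1$.

Let $\nu=\theta$. Partition $X$ into $\theta$ small sets and inject them into distinct large fibres of $h$. Composing with $h$ gives a map $r\in D$ with small range and small fibres. Given an $n$-ary operation $f$, define
$$t(\bar x,\bar y)=\begin{cases}f(\bar x)&\text{if }y_i=r(x_i)\text{ for all }i,\\ x_1&\text{otherwise.}\end{cases}$$
Since $f(\bar x)=t(\bar x,r(x_1),\dots,r(x_n))$, it suffices to show that $t$ preserves $H_\theta$. Let $g_i,g_i'\in H_\theta$, and let $W$ be the set on which $g_i'=rg_i$ for all $i$.

If $g\in H_\theta$ and $g[W]$ is small, then $g$ takes fewer than $\theta$ values on $W$ outside a small set. Indeed, $W\setminus g^{-1}[L_\mu(g)]$ has size at most $\mu\cdot|g[W]|$.

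Apply this observation first to $g_i'$. A union of fewer than $\theta$ fibres of $r$ is small, so $g_i[W]$ is small. Now apply it to each $g_i$. It follows that $f(g_1,\dots,g_n)$ takes fewer than $\theta$ values on $W$ outside a small set. Off $W$, the map $t(\bar g,\bar g')$ equals $g_1$. By (T), it lies in $H_\theta$.

### Completeness of the list

Let $C$ be a maximal clone containing the permutations, with unary part $M\ne X^X$. If $M\not\subseteq H_\kappa$, then $M\not\subseteq A$ by Lemma 7, and Propositions 5 and 6 apply.

Otherwise take the least $\nu\in\{1,\theta,\kappa\}$ with $M\subseteq H_\nu$. We show that $C\subseteq\operatorname{Pol}H_\nu$. Suppose that $h=f(g_1,\dots,g_n)\notin H_\nu$, where $f\in C$ and all $g_i\in H_\nu$. Call $Y$ *bad* if $h|_Y$ is not $\nu$-tame. As in Proposition 3, it suffices to show that each $g\in H_\nu$ agrees with a member of $M$ on a bad subset of any given bad set $Y$.

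Choose $\mu$ so large that $|L_\mu(g)|<\nu$ and $|L_\mu(g)|\le\mu$. Let $(\mu_\xi)_{\xi<\theta}$ be a strictly increasing sequence of successor cardinals above $\mu$, cofinal in $\kappa$. A *$\xi$-block* is a set on which $h$ has exactly $\min(\nu,\mu_\xi)$ fibres, each of size $\mu_\xi$. A set is bad exactly when it contains a $\xi$-block for every $\xi$.

By (T), we may assume that $Y$ and $g[Y]$ are co-large, and that $g[Y]$ is either disjoint from or contained in $L_\mu(g)$. Choose a $\xi$-block $Y_\xi\subseteq Y$ for each $\xi$.

*Suppose $g[Y]\cap L_\mu(g)=\emptyset$.* Each fibre of $h|_{Y_\xi}$ has $g$-image of size $\mu_\xi$, whereas $\bigcup_{\eta<\xi}Y_\eta$ has size less than $\mu_\xi$. The recursion in Proposition 3, now of length $\mu_\xi$, gives a $\xi$-block inside $Y_\xi$ on which $g$ is injective and avoids $g[\bigcup_{\eta<\xi}Y_\eta]$. The union of these new blocks is bad. On it $g$ is injective, and so agrees with a permutation by (P).

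*Suppose $g[Y]\subseteq L_\mu(g)$.* Then $\nu\ne1$. Let $\nu^-$ be the predecessor of $\nu$ in the list $1,\theta,\kappa$. We can shrink $Y$ to a bad set on which $g$ takes at most $\nu^-$ values. For $\nu=\theta$, use (T). For $\nu=\kappa$, note that $\mu_\xi$ is regular and exceeds $|g[Y]|$. Two applications of the pigeonhole principle therefore give a $\xi$-block inside $Y_\xi$ on which $g$ is constant, and we take the union of these blocks.

By the minimality of $\nu$ and Lemma 7, some $m\in M$ has at least $\nu^-$ large fibres. By (P), a permutation $\alpha$ sends the fibres of $g|_Y$ into distinct large fibres of $m$. Since $g[Y]$ is small, (P) also gives a permutation $\beta$ with $g=\beta m\alpha$ on $Y$. This proves Theorem 2. ∎

The three clones $\operatorname{Pol}H_\nu$ are distinct: a constant map lies in $H_\theta\setminus H_1$, and a generous map with $\theta$ values lies in $H_\kappa\setminus H_\theta$.
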